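\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.55cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\signs}{\{-1,1\}}

\title{Large signed sums of $d+1$ unit vectors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinasco, and independently Jiang, Lim and Parvatikar, recently proved a conjecture stated by Ambrus and Nietert: any $d+1$ unit vectors in $\mathbb R^d$ have a signed sum of length at least $\sqrt{d+2}$, and up to signs the only extremal systems are even-dimensional regular simplices completed by orthonormal vectors. We give a self-contained proof in which one short induction yields the bound and the extremal systems together. The inductive step forces two of the signs to be opposite and evaluates the resulting quadratic form at one explicit point.
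\end{abstract}

\section{Introduction}

If $u_1,\ldots,u_n\in\mathbb R^d$ are unit vectors and the signs $\varepsilon_i$ are independent and uniform, the squared length of $\sum_i\varepsilon_iu_i$ has mean $n$. Hence
\[
 \max_{\varepsilon\in\signs^n}\norm{\sum_{i=1}^n\varepsilon_iu_i}\ge\sqrt n,
\]
and orthonormal vectors show that nothing more can be said for $n\le d$. This note is about the gain produced by one further vector, that is, about $n=d+1$.

The question goes back to the work of Brugger, Fiedler, Gonz\'alez Merino and Kirschbaum on circumradii of Minkowski sums \cite{BFGK}. Ambrus and Nietert \cite{AN} treated it as a polarization problem, the maximum above being also the maximum of $\sum_i|\ip{v}{u_i}|$ over unit vectors $v$. Their Conjecture~1, which incorporates a correction by Polyanskii, predicts the optimal value $\sqrt{d+2}$ and lists the systems attaining it. The planar case is in \cite{BFGK}. Ambrus and Gonz\'alez Merino obtained the bound for systems with zero sum in even dimension \cite[Theorem~6]{AG}, and Fu, Wang and Yan solved the case $d=3$ \cite[Proposition~2.6]{FWY}.

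Two proofs of the full conjecture appeared in 2026. Pinasco \cite{P} passes to a minimizing system, obtains from its stationarity a probability distribution on the best sign vectors, and deduces the bound from a variance inequality. His classification of the extremal systems then uses a second linear relation, an average over a layer of the cube, and a second induction. Jiang, Lim and Parvatikar \cite{JLP} prove the more general bound $\sqrt{2n-d}$ for all $n\ge d$, with its equality cases. Their bound follows quickly from a theorem of Ball and Prodromou on sections of the cube \cite{BP}. Their classification takes four further lemmas and uses the Perron--Frobenius theorem.

We give a third proof of the result for $d+1$ vectors.

\begin{theorem}[\cite{P,JLP}]\label{thm:main}
For $d\ge2$, any unit vectors $u_1,\ldots,u_{d+1}\in\mathbb R^d$ satisfy
\[
 \max_{\varepsilon\in\signs^{d+1}}
 \norm{\sum_{i=1}^{d+1}\varepsilon_iu_i}^2\ge d+2.
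\]
The maximum equals $d+2$ exactly when the vectors can be reordered and multiplied by signs so that, for some even $k$ with $2\le k\le d$, the first $k+1$ of them are the vertices of a regular simplex centered at the origin in a $k$-dimensional subspace $E$, and the other $d-k$ are an orthonormal basis of $E^\perp$.
\end{theorem}

The proof rests on one inequality. Normalize a linear relation $\sum_i a_iu_i=0$ so that $a_i\ge0$ and $\sum_i a_i^2=1$, and suppose that no signed sum is longer than $\sqrt{d+2}$. Restricting to signs with $\varepsilon_j=-\varepsilon_i$ removes one variable, and induction gives
\[
 -\ip{u_i}{u_j}\le\frac{a_ia_j}{1-a_ia_j}\qquad(i\ne j).
\]
When $a_i$ is a largest coefficient, the linear relation leaves no slack in these estimates, and the Gram matrix can be read off. Thus the equality cases need no separate argument. The only outside fact we use is that a real symmetric matrix without negative eigenvalues is positive semidefinite.

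As in \cite{JLP}, we work with the Gram matrix minus the identity. The matrix statement that we prove, Proposition~\ref{prop:main}, is a reformulation of Theorem~\ref{thm:main}, and the bound it contains is a special case of \cite[Lemma~6]{JLP}. Our contribution is its proof; we do not recover the results of \cite{JLP} for $n>d+1$. The individual devices are familiar. Eliminating a variable by prescribing a product of signs is standard in lower bounds for functions on the discrete cube; see, for example, \cite{CGJKR}. Replacing two coefficients by their difference is the differencing step of Karmarkar and Karp \cite{KK}. Reading an eigenvalue equation at a largest coordinate is the usual proof of Gershgorin's theorem.

\section{The model configurations}\label{sec:models}

We begin by describing the extremal systems in terms of matrices. Call a real symmetric matrix \emph{hollow} if its diagonal is zero. For a hollow matrix $B=(b_{ij})$ of order $n$, put
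\[
 m(B):=\max_{\varepsilon\in\signs^n}\ip{B\varepsilon}{\varepsilon}.
\]
The mean of $\ip{B\varepsilon}{\varepsilon}$ over $\signs^n$ is zero, so $m(B)\ge0$. Two hollow matrices are \emph{equivalent} if they are conjugate by a signed permutation matrix. Equivalent matrices have the same eigenvalues and the same value of $m$.

For $1\le k\le n-1$, let $R_k$ be the hollow matrix of order $n$ whose $(i,j)$ entry is $-1/k$ for distinct $i,j\le k+1$, and zero otherwise. Then
\[
 \ip{R_k\varepsilon}{\varepsilon}
 =\frac{k+1-(\varepsilon_1+\cdots+\varepsilon_{k+1})^2}{k}.
\]
The least value of the square is $1$ for even $k$ and $0$ for odd $k$. This standard computation, used also in \cite{P,JLP}, gives
\begin{equation}\label{eq:model}
 m(R_k)=
 \begin{cases}
 1&\text{if $k$ is even},\\
 1+1/k&\text{if $k$ is odd}.
 \end{cases}
\end{equation}

Let $n=d+1$. Vectors $u_1,\ldots,u_{d+1}\in\mathbb R^d$ have Gram matrix $I+R_k$ exactly when the first $k+1$ are unit vectors with mutual inner products $-1/k$, and the other $d-k$ are orthonormal and orthogonal to them. The first condition describes the unit vertices of a centered regular simplex, whose span $E$ has dimension $k$. The second then describes an orthonormal basis of $E^\perp$. So the systems listed in Theorem~\ref{thm:main} are, up to order and signs, those with Gram matrix $I+R_k$ for an even $k$.

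\section{The sharp bound for hollow matrices}\label{sec:bound}

\begin{proposition}\label{prop:main}
Let $B$ be a hollow matrix of order $n$ having $-1$ as an eigenvalue. If $m(B)\le1$, then $B$ is equivalent to $R_k$ for some even $k$ with $2\le k\le n-1$, and in particular $m(B)=1$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ there is no such matrix, so let $n\ge2$. The induction hypothesis implies that, for every hollow matrix $C$ of order $n-1$,
\begin{equation}\label{eq:ind}
 \ip{Cy}{y}+m(C)\norm{y}^2\ge0\qquad(y\in\mathbb R^{n-1}).
\end{equation}
Indeed, otherwise $C$ has an eigenvalue $-\lambda$ with $\lambda>m(C)\ge0$, and then $C/\lambda$ has the eigenvalue $-1$ although $m(C/\lambda)<1$.

Choose a unit vector $a$ with $Ba=-a$. Passing to an equivalent matrix, we may assume that all coordinates of $a$ are nonnegative.

\medskip
\noindent\emph{Step 1: a bound for each entry.}
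Fix $i\ne j$, and write $b=b_{ij}$ and $p=a_ia_j$, so that $0\le p\le1/2$. Substituting $x_j=-x_i$ in the form $\ip{Bx}{x}$ creates only one square term, namely $-2bx_i^2$. Hence there is a hollow matrix $C$ of order $n-1$ such that
\[
 \ip{Cy}{y}=\ip{Bx}{x}+2bx_i^2
 \qquad\text{whenever }x_j=-x_i\text{ and }y=(x_\ell)_{\ell\ne j}.
\]
If $y$ is a sign vector, then so is $x$. Therefore $m(C)\le1+2b$.

With $e_1,\ldots,e_n$ the standard basis, take
\[
 x=a-a_je_i-a_ie_j,
\]
which satisfies $x_i=a_i-a_j=-x_j$. Since $Ba=-a$, $\norm a=1$ and $b_{ii}=b_{jj}=0$,
\[
 \ip{Bx}{x}=-1+4p+2bp,
 \qquad
 \norm y^2=1-a_i^2-a_j^2+(a_i-a_j)^2=1-2p.
\]
Thus \eqref{eq:ind} gives
\[
 0\le(-1+4p+2bp)+2bx_i^2+(1+2b)(1-2p)=2p+2b\,(1-p+x_i^2).
\]
It follows that $-b\le p/(1-p+x_i^2)\le p/(1-p)$, that is,
\begin{equation}\label{eq:entry}
 -b_{ij}\le\frac{a_ia_j}{1-a_ia_j}\qquad(i\ne j).
\end{equation}

\medskip
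\noindent\emph{Step 2: all these bounds are attained.}
Let $t=\max_\ell a_\ell>0$, and let $i$ be any index with $a_i=t$. We have $t<1$, since $a=e_i$ would give $b_{ii}=-1$. The $i$th coordinate of $Ba=-a$ and \eqref{eq:entry} yield
\[
 t=\sum_{j\ne i}(-b_{ij})a_j
 \le\sum_{j\ne i}\frac{ta_j^2}{1-ta_j}
 \le\sum_{j\ne i}\frac{ta_j^2}{1-t^2}
 =t.
\]
Both inequalities hold term by term, so they are equalities term by term. For every $j\ne i$ with $a_j>0$, the second gives $a_j=t$, and the first then gives $b_{ij}=-t^2/(1-t^2)$.

Hence all nonzero coordinates of $a$ equal $t$. If there are $k+1$ of them, then $t^2=1/(k+1)$ and $k\ge1$. Any of their indices can serve as $i$, so
\[
 b_{ij}=-\frac1k\qquad\text{whenever }i\ne j\text{ and }a_i,a_j>0.
\]
If instead $a_j=0$, then \eqref{eq:entry} says that $b_{ij}\ge0$ for every $i\ne j$. Negating row $j$ and column $j$ of $B$ preserves both $m(B)$ and the equation $Ba=-a$, so \eqref{eq:entry} also gives $-b_{ij}\ge0$. Thus row $j$ and column $j$ vanish.

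We have shown that $B$ is equivalent to $R_k$. As $m(B)\le1$, formula \eqref{eq:model} shows that $k$ is even and $m(B)=1$.
\end{proof}

\section{The lower bound and the equality cases for vectors}\label{sec:vectors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the Gram matrix of $u_1,\ldots,u_{d+1}$, and put $B=G-I$. The vectors have length one, so $B$ is hollow and
\[
 \max_{\varepsilon\in\signs^{d+1}}
 \norm{\sum_{i=1}^{d+1}\varepsilon_iu_i}^2=d+1+m(B).
\]
They are linearly dependent, so $G$ is singular and $-1$ is an eigenvalue of $B$. By Proposition~\ref{prop:main} and \eqref{eq:model}, we have $m(B)\ge1$, with equality if and only if $B$ is equivalent to $R_k$ for an even $k$ with $2\le k\le d$. Passing to an equivalent matrix amounts to reordering the vectors and multiplying them by signs. By Section~\ref{sec:models}, equality therefore holds exactly for the systems in the statement.
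\end{proof}

\section*{Declaration on the use of generative AI}

The proof and the text of this note were produced by Claude, an AI system developed by Anthropic.

\begin{thebibliography}{9}

\bibitem{AG}
G.~Ambrus and B.~Gonz\'alez Merino,
\emph{Large signed subset sums},
Mathematika \textbf{67} (2021), 579--595.

\bibitem{AN}
G.~Ambrus and S.~Nietert,
\emph{Polarization, sign sequences and isotropic vector systems},
Pacific J. Math. \textbf{303} (2019), 385--399.

\bibitem{BP}
K.~Ball and M.~Prodromou,
\emph{A sharp combinatorial version of Vaaler's theorem},
Bull. London Math. Soc. \textbf{41} (2009), 853--858.

\bibitem{BFGK}
M.~Brugger, M.~Fiedler, B.~Gonz\'alez Merino and A.~Kirschbaum,
\emph{Additive colourful Carath\'eodory type results with an application to radii},
Linear Algebra Appl. \textbf{554} (2018), 342--357.

\bibitem{CGJKR}
R.~Crowston, G.~Gutin, M.~Jones, E.~J. Kim and I.~Z. Ruzsa,
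\emph{Systems of linear equations over $\mathbb F_2$ and problems parameterized above average},
arXiv:1002.0286 (2010).

\bibitem{FWY}
W.~Fu, G.~Wang and J.~Yan,
\emph{On the minimax spherical designs},
Random Structures Algorithms \textbf{62} (2023), 131--154.

\bibitem{JLP}
Z.~Jiang, J.~Lim and S.~Parvatikar,
\emph{Unbalancing unit vectors},
arXiv:2609.31389 (2026).

\bibitem{KK}
N.~Karmarkar and R.~M. Karp,
\emph{The differencing method of set partitioning},
technical report, University of California, Berkeley, 1982.

\bibitem{P}
D.~Pinasco,
\emph{Large signed sums of unit vectors: the first linearly dependent case},
arXiv:2609.21101 (2026).

\end{thebibliography}

\end{document}
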